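# Optimal interferometers with spinor Bose-Einstein condensates of fluctuating magnetization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider linear interferometers fed with a thermal spin-1 condensate of $N$ atoms whose magnetization fluctuates with a width $1\ll\sigma\ll\sqrt{N/\ln N}$. We show that counting the atoms in the output ports yields between $2/3$ and $11/15$ of the quantum Fisher information at the best phase. We construct a readout, made only of linear pulses and atom counting, that yields all of it for every two- and three-mode interferometer. Measuring a few atoms before the interferometer and feeding the result forward gives two to four times the quantum Fisher information of the best fixed interferometer. No adaptive protocol of this kind does better.

## I. Introduction

Conservation of the magnetization makes spinor condensates useful for interferometry even in thermal equilibrium. Kajtoch, Pawłowski and Witkowska [1] found that, at sharp magnetization, the quantum Fisher information (QFI) $F_Q$ of a thermal spin-1 condensate scales as $N^2$. Niezgoda, Kajtoch and Witkowska [2] then showed that the Fisher information (FI) $\mathcal I$ of a measurement of the Zeeman populations reaches this value.

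In practice the magnetization has a width $\sigma>1$. A decay $F_Q\propto N^2/\sigma^2$ was derived in [1] with interactions neglected, and was checked numerically with interactions. The numerical results of [2] show that the population measurement is then no longer optimal. The size of the deficit at large $N$ was left open, as was the choice of a better measurement.

The same difficulty is known for noisy Dicke states [3,4]. For lossy twin-Fock states, Volkoff and Ryu [5] found numerically that counting misses the QFI, and that a combination of noncommuting quadratic spin observables reaches it. Interaction-based readouts [6] can improve on counting, but they need nonlinear dynamics after the phase is imprinted.

Here we settle the problem for large $N$ and $\sigma$ using linear operations only. We determine the deficit of the population measurement to within $1/15$ of the QFI, and we remove it. We then exceed the QFI of [1,2] with the same input state and the same Larmor precession, and prove that the new value is optimal.

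The physical ingredient is that detecting a few atoms reveals the relative phase of two condensates [7]. Measurements on part of an ensemble have been used before to herald or steer metrologically useful states [8]. Sums of QFIs have served as monotones in linear optics [9].

Sections II and III give the model and its QFI. Section IV treats the two readouts, and Section V the feed-forward. Implementation and zero magnetization are discussed in Sections VI and VII. The estimates specific to the Hamiltonian are proved in the appendices.

## II. The model

We use the single-mode Hamiltonian and the states of [1,2],

$$H=\frac{\epsilon}{2N}J^2-qN_0,\qquad \rho=\sum_M w_M\rho_M,\qquad w_M\propto e^{-(M-mN)^2/2\sigma^2}.\tag{1}$$

Here $\epsilon=+1$ for antiferromagnetic and $\epsilon=-1$ for ferromagnetic interactions. The state $\rho_M$ is the Gibbs state at inverse temperature $\beta$ in the sector $J_z=N_+-N_-=M$.

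We let $N\to\infty$ with $q$, $m\in[0,1)$ and $\beta\in[0,\infty]$ fixed. For $\beta>0$ we exclude the critical point $q_c=\epsilon-\sqrt{1-m^2}$. If also $m=0$, we take $q<1-\epsilon$, which excludes the polar phase. Unless stated otherwise,

$$1\ll\sigma\ll\sqrt{N/\ln N}.\tag{2}$$

We put $D=J_z-mN$, $\xi=D/\sigma$ and $\Psi=\sqrt\rho$. The norm $\|\cdot\|$ is the Hilbert–Schmidt norm, and $C,c>0$ are constants independent of $N$.

A one-body operator is written $B=\sum_i b_i$. Its *symbol* is $b(z)=\langle z|b|z\rangle$, where $z$ is a unit spinor with populations $n_k=|z_k|^2$. The single-atom matrix of $J_z$ is $j$.

We use the quantum de Finetti theorem [10]. For any state $\varrho$ of $N$ spin-1 bosons, the Husimi probability measure $d\nu_\varrho\propto\langle z^{\otimes N}|\varrho|z^{\otimes N}\rangle dz$ approximates the $k$-atom reduced state:

$$\mathrm{Tr}\Big|\varrho^{(k)}-\int|z\rangle\langle z|^{\otimes k}d\nu_\varrho\Big|\le\frac{12k}{N}.\tag{3}$$

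Thus a polynomial in operators $B/N$ has the mean value of its symbol, up to $O(1/N)$.

As $M/N\to m$, the Husimi measure $\nu_M$ of $\rho_M$ converges to a measure $\nu$ (Appendix A).

- For $\beta>0$, $\nu$ is uniform on the circle $\mathcal O=\{e^{-i\alpha j}z_*\}$ of mean-field ground states. Their population $n_0=n_*$ vanishes for $q<q_c$ and lies in $(0,1-m)$ for $q>q_c$.
- For $\beta=0$, the phases are uniform, $n_+-n_-=m$, and $n_0$ is uniform on $[0,1-m]$.

Since $[\xi,B/N]=O(1/\sigma)$, any polynomial $P$ in $\xi$ and operators $B/N$, with symbol $p$, obeys

$$\langle P\rangle\to\overline{p}\qquad\text{for }1\ll\sigma\ll N.\tag{4}$$

The bar averages $z$ over $\nu$ and $\xi$ over an independent standard normal variable.

We also need a sampling inequality. In a symmetric state of $N$ atoms, $B_K=\sum_{i\le K}b_i$ satisfies

$$\Big\langle\big(B_K-\tfrac KN B\big)^2\Big\rangle=\frac{K(N-K)}{N}\big(\langle b_1^2\rangle-\langle b_1b_2\rangle\big)\le K\langle b_1^2\rangle .\tag{5}$$

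The last step uses $\langle B^2\rangle\ge0$.

## III. The quantum Fisher information

An interferometer is a rotation $U(\theta)=e^{-i\theta\Lambda}$ with a traceless one-body generator normalized by $\mathrm{tr}\,\lambda^2=2$. We denote by $\Lambda_a$ the eight orthogonal SU(3) generators of [2], and define

$$X=i[\Lambda,J_z],\qquad v=\overline{x(z)^2}.$$

The QFI is the largest FI over all measurements [11]. We use two consequences of the Cauchy–Schwarz inequality. For any statistic $O$,

$$\mathcal I\ge(\partial_\theta\langle O\rangle)^2/\mathrm{Var}\,O.\tag{6}$$

If the outcome probabilities satisfy $\partial_\theta p_n=2\,\mathrm{Re}\,\mathrm{Tr}(\Pi_n\Phi\Psi)$ for some operator $\Phi$, then

$$\mathcal I\le4\|\Phi\|^2 .\tag{7}$$

This is the usual purification bound [12]. The choice $\Phi=-i[\Lambda,\Psi]$ is valid for every measurement.

Our central estimate, proved in Appendix B for every one-body operator $\Lambda$, is

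$$-i[\Lambda,\Psi]=\frac{\Psi\,\xi X}{2\sigma}+\mathcal E,\qquad \|\mathcal E\|+\|\mathcal E\xi\|=o(N/\sigma).\tag{8}$$

Equations (4), (7) and (8) bound $F_Q$ from above. The measurement of Section IV B gives the matching lower bound, so that

$$F_Q[\rho,\Lambda]=\frac{N^2}{\sigma^2}\,[v+o(1)].\tag{9}$$

To evaluate $v$, say that $A$ has *charge* $r$ if $[J_z,A]=rA$. For $\Lambda=A+A^\dagger$ one finds $v=2r^2\,\overline{|a|^2}$. Different charges contribute additively, because $\nu$ is invariant under rotations about $z$.

The two-mode interferometer $\Lambda^{(A)}=Q_{xy}$ of [2] has $r=2$ and gives $v_A=8\,\overline{n_+n_-}$. For $r=1$, which includes $\Lambda^{(B)}$ and $K_y$, one has $a=\gamma_+z_+^*z_0+\gamma_-z_0^*z_-$ with $|\gamma_+|^2+|\gamma_-|^2=1$. We call the largest resulting value $v_B$. The best fixed interferometer therefore has $v=\max(v_A,v_B)$.

The sum over all eight generators will also be needed. Let $\delta(z)^2=1-n_0-(n_+-n_-)^2$ be the variance of $j$ in the state $z$. Completeness of the $\lambda_a$ gives

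$$v_\Sigma\equiv\sum_a v[\Lambda_a]=2\,\overline{\mathrm{tr}\,\big(i[j,|z\rangle\langle z|]\big)^2}=4\,\overline{\delta^2}.\tag{10}$$

**Table I.** Coefficients of $N^2/\sigma^2$, and the gain $v_\Sigma/\max(v_A,v_B)$.

| State | $v_A$ | $v_B$ | $v_\Sigma$ | Gain |
|---|---|---|---|---|
| $\beta>0$, $q<q_c$ | $2(1-m^2)$ | $0$ | $4(1-m^2)$ | $2$ |
| $\beta>0$, $q>q_c$ | $2[(1-n_*)^2-m^2]$ | $2n_*(1-n_*)$ | $2(v_A+v_B)$ | in $(2,4]$ |
| $\beta=0$ | $\frac23(1-m)(1+2m)$ | $\frac16(1-m)(1+5m)$ | $3v_A$ | $3$ |

The values $v_A$ at $n_*=0$ and $v_B$ at $n_*\to1-m$ reproduce the high-field ground-state results of [1].

## IV. The Fisher information

### A. Measurement of the populations

Let $\beta>0$, and let $\Lambda=A+A^\dagger$ with $A$ of charge $r\in\{1,2\}$ and $v>0$. This covers the two- and three-mode interferometers $\Lambda^{(A)}$, $\Lambda^{(B)}$ and $K_y$. We show that counting all three Zeeman components gives

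$$\boxed{\ \frac23-o(1)\ \le\ \max_\theta\frac{\mathcal I(\theta)}{F_Q}\ \le\ \frac{11}{15}+o(1).\ }\tag{11}$$

Write $v=r^2\ell^2/2$, $\hat s=\Lambda/N\ell$ and $\hat c=X/rN\ell$. On $\mathcal O$, the symbols of $\hat s$ and $\hat c$ are $\sin\varphi$ and $\cos\varphi$, with $\varphi$ uniform. They obey

$$i[J_z,\hat s]=-r\hat c,\qquad i[J_z,\hat c]=r\hat s,\qquad[\hat c,\hat s]=O(1/N).$$

The measurement projects on $\Pi_n=U^\dagger|n\rangle\langle n|U$, where $|n\rangle$ are Fock states. These projectors commute with

$$\Gamma=U^\dagger J_zU=J_z+\sigma\tau\hat c+\theta^2W,\qquad\tau=rN\ell\theta/\sigma,\tag{12}$$

where $W$ is a one-body operator with a bounded single-atom matrix.

*Lower bound.* Take $O=(\Gamma-mN)^2/\sigma^2$ at fixed $\tau$. Its limiting symbol is $(\xi+\tau\cos\varphi)^2$. By (4) and (8), its slope is asymptotic to $\tau rN\ell/\sigma$ and its variance tends to $2+2\tau^2+\tau^4/8$. At $\tau=2$, Eq. (6) gives $\mathcal I/F_Q\ge2/3-o(1)$.

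*Upper bound for $\theta\to0$.* For any Hermitian $g$, adding $i[\Gamma,\Psi g\Psi]$ to $\partial_\theta\rho$ leaves all $\partial_\theta p_n$ unchanged. Hence (7) holds with

$$\Phi=-i[\Lambda,\Psi]+\frac{N\ell}{\sigma}\Big(i[\Gamma,\Psi]\,g+\frac12\Psi\, i[\Gamma,g]\Big).\tag{13}$$

We choose

$$g=\frac{\kappa_1}2\{\xi,\hat s\}+\kappa_2\{\hat s,\hat c\},\qquad(\kappa_1,\kappa_2)=\frac{(16+\tau^2,\,-3\tau^3)}{16+25\tau^2+3\tau^4}.$$

The numbers $\kappa_i$ and $\tau\kappa_i$ are bounded, so all errors below are uniform in $\tau$. The term $\theta^2W$ contributes only $O(\theta)$ to the bracket in (13), by (8).

Applied to $\hat c$, Eq. (8) gives $\sigma i[\hat c,\Psi]\simeq r\Psi\xi\hat s/2$. Together with the commutators above, this yields $\Phi=(rN\ell/2\sigma)\Psi P+o(N/\sigma)$. The polynomial $P$ has the symbol $\xi\cos\varphi-\kappa_1h_1-\kappa_2h_2$, where

$$h_1=\xi\cos\varphi+\tau(1-\xi^2)\sin^2\varphi,\qquad h_2=2\cos2\varphi-\tau\xi\sin\varphi\sin2\varphi .$$

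The required averages are

$$\overline{h_1^2}=\tfrac12+\tfrac34\tau^2,\quad\overline{h_2^2}=2+\tfrac14\tau^2,\quad\overline{h_1\xi\cos\varphi}=\tfrac12,\quad\overline{h_1h_2}=\overline{h_2\xi\cos\varphi}=-\tfrac14\tau .$$

Inserting them in (7), we obtain

$$\frac{\mathcal I(\theta)}{F_Q}\le\frac{3\tau^2(16+\tau^2)}{32+50\tau^2+6\tau^4}+o(1).\tag{14}$$

The fraction is below $11/15$, because $21\tau^4-170\tau^2+352$ has no real root.

*Other phases.* Since $U$ is periodic, it suffices to treat sequences $\theta\to\theta_0$. There are two cases.

Suppose first that all three populations of $e^{-i\theta_0\lambda}z$ are constant on $\mathcal O$. Each amplitude is then a trigonometric polynomial in $\alpha$ of constant modulus, and hence a single harmonic. It follows that $e^{-i\theta_0\lambda}$ permutes the Zeeman states, up to phases. (If $n_*=0$, use that $v>0$ forces $r=2$, so the mode $0$ is untouched.) Then $\mathcal I(\theta)=\mathcal I(\theta-\theta_0)$, and (14) applies.

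Otherwise, the derivative $y$ of some population $k$ along $\mathcal O$ is a nonzero trigonometric polynomial. In (13), take $\Gamma=\sigma U^\dagger N_kU/N$, and let $g$ be any fixed Hermitian polynomial in operators $B/N$. The last term in the bracket is $O(\sigma/N)$, and (8) gives

$$\mathcal I\le\frac{N^2}{\sigma^2}\Big[\overline{(x\mp\ell yg)^2}+o(1)\Big],$$

with the sign set by the orientation of $\mathcal O$. Since $y$ has finitely many zeros, $g$ can make this average arbitrarily small. Thus $\mathcal I/F_Q\to0$, which completes the proof of (11).

### B. Measurement with a weak tap

The deficit has a simple origin. The rotation shifts the magnetization by $\theta N x(z)$, and $x(z)$ varies from shot to shot. A few atoms suffice to determine it.

After the interferometer, we tap off $K$ atoms irrespective of their spin state. We count them in the eigenbasis of $x=i[\lambda,j]$, and count the others in the Zeeman basis. The statistic is the product

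$$O=SZ,\qquad S=\frac1K\sum_{i\le K}x_i,\qquad Z=\sum_{i>K}(j_i-m).$$

It imitates $\{X,D\}$, an observable of the type identified in [5], with two commuting factors.

Let $1\ll\sigma\ll N$ and $1\ll K\ll\min(\sigma^2,N)$, for instance $K\simeq\sigma$. At $\theta=0$,

$$\partial_\theta\langle O\rangle=(N-K)\big[\langle x_1x_2\rangle+\langle b_1(j_2-m)\rangle\big],\qquad b=i[\lambda,x].$$

The first term in the bracket tends to $v$. By permutation symmetry, the second equals $\langle b_1(D-j_1+m)\rangle/(N-1)=O(\sigma/N)$. The slope is therefore $N[v+o(1)]$.

For the noise, write $Z=D-D_K$ with $D_K=\sum_{i\le K}(j_i-m)$. Equation (5), applied to $\rho$ and to $D\rho D$, gives

$$\|D_K\Psi\|\le\sqrt K+CK\sigma/N=o(\sigma),\qquad\|(S-X/N)D\Psi\|\le C\sigma/\sqrt K=o(\sigma).\tag{15}$$

As $S$ is bounded, $\sqrt{\langle O^2\rangle}\le\|XD\Psi\|/N+o(\sigma)=\sigma[\sqrt v+o(1)]$. Equation (6) now gives

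$$\mathcal I_{\rm tap}\ge\frac{N^2}{\sigma^2}[v-o(1)].\tag{16}$$

In the regime (2) this meets the upper bound of Section III. It proves (9), and shows that

$$\boxed{\ \mathcal I_{\rm tap}/F_Q\to1\ }\tag{17}$$

for every SU(3) interferometer with $v>0$ and every fixed $\beta\in[0,\infty]$. Any other working point is brought to $\theta=0$ by a compensating rotation.

## V. Interferometry with feed-forward

The QFI limits an interferometer that is chosen in advance. If the tap comes first, the interferometer can be adapted to each shot.

We consider the following protocols. Groups of atoms are withdrawn irrespective of their spin state and measured in an arbitrary way, with arbitrary SU(3) rotations of the remaining atoms in between. The remaining atoms then pass through an interferometer and are measured arbitrarily. Every choice, including when to stop withdrawing atoms, may depend on earlier outcomes.

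We show that the largest FI of such protocols is

$$\boxed{\ \mathcal I_{\rm ff}=\frac{N^2}{\sigma^2}[v_\Sigma+o(1)]=\frac{4N^2}{\sigma^2}\big[1-m^2-\overline{n_0}+o(1)\big].\ }\tag{18}$$

By Table I, this is two to four times the QFI of the best fixed interferometer.

### A. A protocol that attains the value

Take $\sigma$ and $K$ as in Section IV B. Divide the $K$ tapped atoms into eight groups, and measure one generator $\lambda_a$ on each group. The outcome $k$, with POVM element $E_k$, provides an estimate $z_k$ of the spinor. On $|z\rangle^{\otimes K}$ this estimate converges to $z$ in probability, uniformly in $z$, by the law of large numbers.

Apply to the remaining atoms the interferometer $\lambda_{z_k}$, where

$$\lambda_z=\frac{i[j,|z\rangle\langle z|]}{\delta(z)},\qquad\langle z|i[\lambda_z,j]|z\rangle=2\delta(z).$$

If $\delta(z)=0$, any generator may be used. Finally, count the Zeeman populations and form $O=\delta(z_k)Z$.

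At $\theta=0$ the slope is

$$\partial_\theta\langle O\rangle=(N-K)\,\mathrm{Tr}\Big[\rho^{(K+1)}\sum_kE_k\otimes\delta(z_k)\,i[\lambda_{z_k},j]\Big]=N\big[2\,\overline{\delta^2}+o(1)\big].$$

Here we used (3) with $K\ll N$, the continuity of $\delta(z)\lambda_z$, and the fact that the sum has operator norm at most 2.

For the noise, put $E=\sum_k\delta(z_k)^2E_k\le1$. By (15),

$$\sqrt{\langle O^2\rangle}=\|E^{1/2}Z\Psi\|\le\|E^{1/2}D\Psi\|+o(\sigma).$$

Applying (3) in each sector gives

$$\|E^{1/2}D\Psi\|^2=\sum_Mw_M(M-mN)^2\,\mathrm{Tr}\big(E\rho_M^{(K)}\big)=\sigma^2\big[\overline{\delta^2}+o(1)\big].$$

Equation (6) then yields $\mathcal I\ge(N^2/\sigma^2)[4\,\overline{\delta^2}-o(1)]$. This half of (18) holds for all $1\ll\sigma\ll N$.

### B. Optimality

For a symmetric state $\varrho$ of $N'$ atoms, define $\mathcal T(\varrho)=\sum_aF_Q[\varrho,\Lambda_a]$, in the spirit of [9]. The QFI is a nonnegative quadratic form in the generator. Hence $\mathcal T$ is invariant under SU(3) rotations, and $F_Q[\varrho,\Lambda]\le\mathcal T(\varrho)$ for every interferometer.

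Suppose that $K$ atoms are measured. The generator acting on the others is

$$\Lambda^{\rm rest}=(1-K/N')\Lambda+V,\qquad V=(K/N')\Lambda-\Lambda_K .$$

The operator $\Lambda$ preserves the symmetric subspace, while $V$ maps it into its orthogonal complement. The spectral formula

$$F_Q[\varrho,B]=2\sum_{k,l}\frac{(p_k-p_l)^2}{p_k+p_l}\,|B_{kl}|^2$$

therefore splits into two parts, as in Lemma 3 of Morris et al. [9]. With (5),

$$F_Q[\varrho,\Lambda^{\rm rest}]=(1-K/N')^2F_Q[\varrho,\Lambda]+4\langle V^2\rangle\le F_Q[\varrho,\Lambda]+4K\langle\lambda_1^2\rangle .$$

The measurement commutes with rotations of the remaining atoms. By monotonicity of the QFI, the left side bounds the mean QFI of the conditional states $\varrho_k$, which are again symmetric.

We sum over the generators and use $\sum_a\lambda_a^2=16/3$. The mean of $\mathcal T(\varrho_k)$ is then at most $\mathcal T(\varrho)+64K/3$. Thus $\mathcal T+64N'/3$ never increases on average.

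The outcomes obtained before the interferometer do not depend on $\theta$. By induction over the rounds, every protocol obeys

$$\mathcal I\le\sum_aF_Q[\rho,\Lambda_a]+\frac{64}{3}N .\tag{19}$$

This holds at every $N$ and for every symmetric input state. In the regime (2) the last term is $o(N^2/\sigma^2)$, so (9) and (10) complete the proof of (18).

## VI. Experimental implementation

The tap is a weak, spin-independent transfer to three empty levels, such as three sublevels of the other hyperfine manifold. A linear pulse on these levels, followed by counting, measures any single-atom observable.

The number $K$ is then binomial and independent of $\theta$, so the results hold after conditioning on it. Single-atom resolution is not required to reach (16) and (18). Take the mean of $K$ equal to $\sigma$, use this mean in place of $K$ in the statistics, and let each count have an independent zero-mean error of size $o(\sigma)$. This changes the sample means by $o(1)$ and $Z$ by $o(\sigma)$, leaving the leading slope and noise unchanged.

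The generator $\lambda_z$ has eigenvalues $1,0,-1$. Hence $e^{-i\theta\Lambda_z}=\mathcal R^\dagger e^{-i\theta J_z}\mathcal R$ for a linear pulse $\mathcal R$, and the phase is imprinted by the same Larmor precession as in [2].

For $\beta>0$, only the angle $\alpha$ on $\mathcal O$ needs to be estimated, and $\delta$ is constant. The feed-forward then reduces to one rotation about $z$ before a fixed interferometer, and the signal is the magnetization itself.

## VII. The special case of zero magnetization

Both families of zero-magnetization states used in experiments [13] fall within our assumptions.

In the twin-Fock phase, $m=0$ and $q<q_c$. In units of $N^2/\sigma^2$, the two-mode interferometer with a population measurement gives between $4/3$ and $22/15$. The tapped readout gives $2$, and feed-forward gives $4$.

For the spin-1 Dicke state, $\epsilon=-1$ and $q=0$, so $n_*=1/2$. The best fixed interferometer gives $1/2$, whereas feed-forward gives $2$.

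The lower bounds remain valid for $\sigma^2\propto N$. The standard quantum limit $4N$ is then beaten with feed-forward whenever $\sigma^2/N<\overline{\delta^2}$, compared with $\sigma^2/N<v/4$ for the tapped readout. For the two states above, feed-forward tolerates two and four times more magnetization variance, respectively.

## VIII. Conclusions

With fluctuating magnetization, the population measurement loses between $4/15$ and $1/3$ of the QFI of a thermal spin-1 condensate. Tapping a vanishing fraction of the atoms after the interferometer recovers this loss. Tapping them before the interferometer concentrates the whole trace of the QFI matrix in a single generator, which is optimal among the adaptive protocols of Section V. For $\beta>0$, the resulting FI is asymptotically at least $30/11$ times that of the schemes of [2].

These results are asymptotic and hold at fixed $\beta$. They do not cover the crossover $\sigma\sim1$ or the critical point. The upper bounds do not cover $\sigma\gtrsim\sqrt{N/\ln N}$, and (19) does not apply to nonlinear operations on the atoms that enter the interferometer.

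## Appendix A: Equilibrium states at large $N$

Let $\beta>0$ until the last paragraph. All estimates refer to a window $|M/N-m|\le c$.

**Mean-field energy.** Put $n=n_0$, $u=n_+-n_-$, $R=\sqrt{(1-n)^2-u^2}$ and $\vartheta=\arg(z_+z_-/z_0^2)$. The symbol of $H/N$ is

$$h=e(n,u)+nR(1+\epsilon\cos\vartheta),\qquad e=\tfrac\epsilon2u^2+\epsilon n(1-n)-nR-qn .$$

One finds

$$\partial_ne(0,m)=q_c-q,\qquad\partial_n^2e=\frac{2(1-n)}R-2\epsilon+\frac{nu^2}{R^3}\ge0 .$$

For $q<q_c$ and $u$ near $m$, the minimum is at $n=0$, and $e$ grows at least linearly in $n$.

For $q>q_c$, our assumptions make $\partial_ne$ positive near the upper endpoint and $\partial_n^2e$ strictly positive. There is then a unique interior minimum $n_*(u)$, smooth in $u$, and the angle $\vartheta=\vartheta_*$ is fixed by $\cos\vartheta_*=-\epsilon$.

In both cases $e_0(u)=\min_ne$ is smooth near $m$, and the minimizers at $u=m$ form one circle $\mathcal O$. With $\mu=e_0'(m)$ and $\kappa$ large enough,

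$$G\equiv h-e_0(m)-\mu(u-m)+\kappa(u-m)^2\ge c\,\mathrm{dist}(z,\mathcal O)^2 .\tag{A1}$$

Indeed, $G\ge h-e_0(u)+(u-m)^2$ for $u$ near $m$. Close to $\mathcal O$, the difference $h-e_0(u)$ is at least $cn$ in the first case, and at least $c[(n-n_*(u))^2+(\vartheta-\vartheta_*)^2]$ in the second. Away from $\mathcal O$, $G$ is positive and compactness applies.

Since $G$ attains its minimum on $\mathcal O$, the function $h-\mu u$ is stationary there.

**Spectrum in a sector.** Label the Fock states by $k=N_0$, and set $n=k/N$ and $u=M/N$. After a change of signs of the basis vectors,

$$\langle\psi|H|\psi\rangle=\sum_kt_k|\psi_{k+2}-\psi_k|^2+\sum_kW_k|\psi_k|^2,$$

$$t_k=\frac R2\sqrt{(k+1)(k+2)},\qquad W_k=\frac{\epsilon}{2N}\big[M^2+2k(N-k)+N+k\big]-qk-t_k-t_{k-2}.$$

One has $W_k=Ne+O(\sqrt N)$ everywhere, and $W_k=Ne+O(1)$ where $R$ is bounded away from zero. Consequently,

$$W_k-Ne_0(u)\ge\begin{cases}ck-C,&q<q_c,\\ c\,(k-Nn_*(u))^2/N-C,&q>q_c.\end{cases}\tag{A2}$$

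As a trial state, take the Fock state with $k\le1$ in the first case, and a smooth bump of width $\sqrt N$ around $Nn_*(u)$ in the second. The ground energy then obeys

$$E_M\le Ne_0(M/N)+C.\tag{A3}$$

We also need a gap $\Delta>0$ independent of $N$. Consider any sequence with $M/N\to m$, and the quadratic form of $H-Ne_0(u)$.

For $q<q_c$, fix the parity of $k$. By (A2), normalized states of bounded energy are precompact in $\ell^2$. Up to a constant, the matrix elements converge to those of $(\epsilon-q)a^\dagger a-\frac R2(a^2+a^{\dagger2})$, with $R=\sqrt{1-m^2}$. In each parity sector this oscillator has the gap $2\sqrt{(\epsilon-q)^2-R^2}>0$.

For $q>q_c$, interpolate $\psi$ linearly in $\zeta=(k-Nn_*(u))/\sqrt N$. Bounded energy controls the local $H^1$ norm and, by (A2), the second moment of $\zeta$. This again gives precompactness. Near $n_*$, $W_k-Ne$ is a smooth function of $(n,u)$ up to $O(1/N)$. The limiting form is therefore that of

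$$-2n_*R\,\partial_\zeta^2+\tfrac12(\partial_n^2e)\,\zeta^2+\text{const},$$

with the gap $2\sqrt{n_*R\,\partial_n^2e}>0$.

In both cases the forms converge on compactly supported test functions. They are lower semicontinuous along convergent sequences, because their terms are nonnegative after a constant shift. By the min-max principle, the two lowest eigenvalues converge. The gap is thus at least some $\Delta>0$ for large $N$, once the window is small enough.

**Concentration.** The entropy of $\rho_M$ is at most $\ln(N+1)$, so $\mathrm{Tr}\,\rho_MH\le E_M+\ln(N+1)/\beta$. Integrating (A1) and using (3) and (A3), we find

$$\int\mathrm{dist}(z,\mathcal O)^2d\nu_M\le C\eta_M^2,\qquad\eta_M^2=\frac{\ln N}N+\Big(\frac MN-m\Big)^2 .\tag{A4}$$

Since $\nu_M$ is invariant under rotations about $z$, it converges to the uniform measure on $\mathcal O$.

For $\beta=0$, $\rho_M$ is the uniform mixture of the $d_M=\lfloor(N-|M|)/2\rfloor+1$ Fock states in the sector. The Husimi measure of a Fock state has uniform phases and concentrates at its populations. This gives the measure $\nu$ stated in Section II.

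## Appendix B: Proof of the estimate (8)

By linearity, it suffices to treat a one-body operator $A$ of charge $r\in\{0,\pm1,\pm2\}$. Put $T_1=A\sqrt{\rho_M}$ and $T_2=\sqrt{\rho_{M+r}}\,A$. We first show that, within the window,

$$\|T_1-T_2\|\le CN\eta_M.\tag{B1}$$

For $\beta=0$ this follows directly from $\|T_1\|\le CN$ and $d_{M+r}/d_M=1+O(1/N)$.

For $\beta>0$, we use two consequences of (3) and (A4). First, $|a(z)|$ is Lipschitz and constant on $\mathcal O$, so

$$\big|\,\|T_1\|-\|T_2\|\,\big|\le CN\eta_M.\tag{B2}$$

Second, let $B=[H-\mu J_z,A]$. The symbol of $B/N$ is a derivative of $h-\mu u$, and so it vanishes on $\mathcal O$. Hence

$$\|B\sqrt{\rho_M}\|+\|\sqrt{\rho_{M+r}}\,B\|\le CN\eta_M.\tag{B3}$$

Let $|k\rangle$ and $|l\rangle$ be energy eigenstates in the sectors $M$ and $M+r$, with Gibbs weights $p_k$ and $p'_l$. Then $B_{lk}=\omega_{lk}A_{lk}$, where $\omega_{lk}=E'_l-E_k-\mu r$.

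**Finite $\beta$.** There is a number $\gamma>0$, independent of $k$ and $l$, such that $\gamma^2p'_l/p_k=e^{-\beta\omega_{lk}}$. Therefore

$$\big|\sqrt{p_k}-\gamma\sqrt{p'_l}\big|\le\tfrac12\beta|\omega_{lk}|\max\big(\sqrt{p_k},\gamma\sqrt{p'_l}\big),$$

and (B3) gives $\|T_1-\gamma T_2\|\le C\max(1,\gamma)N\eta_M$.

If $\gamma\le1$, this bound and (B2) imply $(1-\gamma)\|T_2\|\le CN\eta_M$, and (B1) follows. If $\gamma>1$, divide by $\gamma$ and exchange $T_1$ and $T_2$.

**Zero temperature.** Here $\|T_1-T_2\|^2=\sum_{l>0}|A_{l0}|^2+\sum_{k>0}|A_{0k}|^2$.

If $|\omega_{00}|\le\Delta/2$, every term has $|\omega|\ge\Delta/2$, and (B3) gives (B1). If $\omega_{00}>\Delta/2$, then all $\omega_{l0}>\Delta/2$. Equation (B3) then bounds $\|T_1\|$ by $CN\eta_M$, and (B2) does the same for $\|T_2\|$. The case $\omega_{00}<-\Delta/2$ is symmetric.

**Sum over sectors.** On the sector $M$, where $\xi=(M-mN)/\sigma$,

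$$[A,\Psi]-\frac{rA\xi\Psi}{2\sigma}=\sqrt{w_{M+r}}\,(T_1-T_2)+\Big(\sqrt{w_M}-\sqrt{w_{M+r}}-\frac{r\xi}{2\sigma}\sqrt{w_M}\Big)T_1 .$$

For Gaussian weights, the last bracket is at most $C\sqrt{w_M}\,(1+\xi^2)e^{|\xi|}/\sigma^2$ in modulus. We square, multiply by $1+\xi^2$, and sum over $M$. The sectors outside the window have weight $O(e^{-cN^2/\sigma^2})$ and are negligible. The result is at most

$$C\big(N\ln N+\sigma^2+N^2/\sigma^4\big),$$

which is $o(N^2/\sigma^2)$ in the regime (2).

The weight $\xi$ may be placed on either side, since $A$ shifts $M$ by at most 2. Using $i[A,J_z]=-irA$, summing over the charges in $\Lambda$, and taking the adjoint, we obtain (8).
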